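# Maximal multistability, oscillation and chaos in multisite phosphorylation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sequential distributive $n$-site phosphorylation cycle with mass action kinetics. We prove that the Wang–Sontag bound of $2n-1$ steady states is attained for every $n$, and that the maximal number of asymptotically stable steady states is exactly $n$. For every $n\ge3$, the cycle admits supercritical Hopf bifurcations, stable periodic orbits and horseshoes. The Huang–Ferrell MAPK cascade admits these three behaviours as well. The proofs find a transversally unfolded degenerate equilibrium in a limiting system and lift it to the full network, following the inheritance principle of Banaji, Boros and Hofbauer.

## 1. Introduction

The *$n$-site cycle* $\mathcal N_n$, or multiple futile cycle, is the mass action network

$$
E+S_{i-1}\underset{a_i'}{\overset{a_i}{\rightleftharpoons}}C_i\xrightarrow{k_i}E+S_i,\qquad
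F+S_i\underset{b_i'}{\overset{b_i}{\rightleftharpoons}}D_i\xrightarrow{l_i}F+S_{i-1}\qquad(1\le i\le n).
$$

All rate constants are positive, and lower-case letters denote concentrations. The totals

$$
E_{\rm tot}=e+\sum c_i,\qquad F_{\rm tot}=f+\sum d_i,\qquad S_{\rm tot}=\sum s_i+\sum c_i+\sum d_i
$$

are conserved. Fixing positive totals defines a *class*, a compact polytope of dimension $3n$. Counting and stability always refer to one class.

The *Huang–Ferrell cascade* $\mathcal H$ [HF] has 22 species and 30 reactions. It consists of:

- a one-site cycle on $K_0,K_1$, with kinase $E$ and phosphatase $F'$;
- a two-site cycle on $S_0,S_1,S_2$, with kinase $K_1$ and phosphatase $F$;
- a two-site cycle on $M_0,M_1,M_2$, with kinase $S_2$ and phosphatase $F''$.

### Previous results

*Steady states.* Wang and Sontag [WS] proved that $\mathcal N_n$ has at most $2n-1$ positive steady states in a class, and that $2\lfloor n/2\rfloor+1$ can occur. Flockerzi, Holstein and Conradi [FHC] attained $2n-1$ for $n=3,4$. Following Thomson and Gunawardena [TG], Feliu, Rendall and Wiuf [FRW] proved that $\lfloor n/2\rfloor+1$ stable steady states can coexist. These are the bounds recorded in the May 2026 account [FH+, §5].

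*Oscillation.* The cycle $\mathcal N_1$ is globally stable [AS]. Whether $\mathcal N_2$ has a Hopf bifurcation was a long-standing question [CFM], and Vassena [V] recently proved that it does not. Oscillations are known for other phosphorylation mechanisms; see [CS]. I know of no earlier proof of oscillation in $\mathcal N_n$ for $n\ge3$. Hell and Rendall [HR] proved that $\mathcal H$ has periodic orbits.

*Chaos.* There is numerical evidence of chaos in the MAPK cascade [ZG] and in a phosphorylation network with two substrates [YOU]. I know of no earlier proof for $\mathcal H$ or for any $\mathcal N_n$.

### New results

**Theorem 1.** *Let $n\ge2$. For a nonempty open set of rate constants and totals, $\mathcal N_n$ has exactly $2n-1$ steady states. All are positive and hyperbolic; $n$ are sinks, and $n-1$ are saddles with one unstable direction. No choice of parameters gives more than $n$ asymptotically stable steady states.*

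By a *horseshoe* we mean a compact hyperbolic invariant set on which a return map is conjugate to the full shift on two symbols. It forces positive topological entropy and infinitely many periodic orbits.

**Theorem 2.** *The cycle $\mathcal N_n$, for every $n\ge3$, and the cascade $\mathcal H$ admit each of the following in the positive orthant:*

1. *a nondegenerate supercritical Hopf bifurcation, at which all other eigenvalues have negative real part;*
2. *a linearly stable periodic orbit, for a nonempty open set of parameters;*
3. *a horseshoe, for a nonempty open set of parameters.*

Together with [AS] and [V], this shows that **$\mathcal N_n$ admits a Hopf bifurcation if and only if $n\ge3$.**

The horseshoes are not claimed to be attractors, and the constructions use widely separated parameter scales. We do not decide whether $\mathcal N_2$ has periodic orbits unrelated to Hopf bifurcations.

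### Method

The key idea of [BBH] is that a local bifurcation unfolded transversally by parameters survives regular and singular perturbation, whatever its codimension. We apply this idea to a steady state of multiplicity $2n-1$ for Theorem 1, and to a triple zero eigenvalue for Theorem 2.

Obtaining many sinks from one degenerate steady state is also the strategy of [FRW]. That paper works in the Michaelis–Menten regime, where there are at most $n+1$ steady states [WS]. We work instead at $S_{\rm tot}=E_{\rm tot}+F_{\rm tot}$. The route from a triple zero to chaos follows [IR, BIR]; see [NPQT] for another application.

Sections 2 and 3 are independent, and auxiliary notation is local to each.

## 2. Proof of Theorem 1

Put

$$
A_i=\frac{a_i}{a_i'+k_i},\qquad B_i=\frac{b_i}{b_i'+l_i},\qquad y_i=\sum_{j\ge i}(s_j+d_j)+\sum_{j>i}c_j .
$$

Thus $y_i$ is the amount of substrate carrying at least $i$ phosphates. The variables $(y,c,d)$ are affine coordinates on a class. In them, the vector field $X$ is

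$$
\dot y_i=k_ic_i-l_id_i,\qquad
\dot c_i=(a_i'+k_i)(A_ies_{i-1}-c_i),\qquad
\dot d_i=(b_i'+l_i)(B_ifs_i-d_i).\tag{1}
$$

Every steady state is positive. Indeed, $e=0$ would force $E_{\rm tot}=0$, and similarly for $f$. Then (1) shows that the $s_i$ are all positive or all zero, and the latter would force $S_{\rm tot}=0$.

### 2.1 The linearisation

Fix a steady state $\xi$, and let $V$ be the tangent space of its class. For a variation $\zeta\in V$ we write $\delta\log e=\zeta_E/e$, and so on. Define

$$
V_1=\{\zeta\in V:\ \delta\log c_i=\delta\log(es_{i-1}),\ \ \delta\log d_i=\delta\log(fs_i)\ \text{ for all }i\},
$$

and put $z_i=\delta\log(s_i/s_{i-1})$. Let $H=\partial(\dot c,\dot d)/\partial(c,d)$ and $J=\operatorname{diag}(k_ic_i)$.

**Lemma 3.** *The eigenvalues of $H$ are real and negative. The $z_i$ are coordinates on $V_1$, so there is a unique $g\in\mathbb R^n$ with $\delta\log(e/f)=g\cdot z$ on $V_1$. The Schur complement of $H$ in $DX(\xi)$ is*

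$$
R=-J(I-\mathbf 1g^{T})G,\tag{2}
$$

*where $G$ is symmetric positive definite. Both $g$ and $G$ depend only on $\xi$. In particular, $DX(\xi)$ has corank at most one, and it is singular exactly when $\sum g_i=1$.*

*Proof.* Use the inner product $\langle\zeta,\zeta'\rangle=\sum_Z\zeta_Z\zeta'_Z/\xi_Z$, summed over all species. The basis of $V$ belonging to the coordinates $(y,c,d)$ consists of the vectors $t_i=S_i-S_{i-1}$ and the $2n$ binding vectors $C_i-E-S_{i-1}$ and $D_i-F-S_i$. By (1),

$$
\delta\dot c_i=-(a_i'+k_i)\,c_i\,\langle C_i-E-S_{i-1},\zeta\rangle,
$$

and similarly for $d_i$. So $-H$ is a positive diagonal matrix times the Gram matrix of the binding vectors. This proves the first claim.

The space $V_1$ is the orthogonal complement in $V$ of the binding vectors. Let $\bar t_i$ be the orthogonal projection of $t_i$ onto $V_1$. These projections form a basis, and $\zeta=\sum\delta y_i\,\bar t_i$ for $\zeta\in V_1$. Since $z_i=\langle t_i,\zeta\rangle$, we get $z=G\,\delta y$, where $G$ is the Gram matrix of the $\bar t_i$.

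The Schur complement is the map $\delta y\mapsto\delta\dot y$ on the subspace $\delta\dot c=\delta\dot d=0$, which is $V_1$. There

$$
\delta\dot y_i=k_ic_i(\delta\log c_i-\delta\log d_i)=k_ic_i(g\cdot z-z_i).
$$

This is (2). Finally, $I-\mathbf 1g^T$ has corank at most one and determinant $1-\sum g_i$. ∎

**Lemma 4.** *Suppose that $(E_{\rm tot},F_{\rm tot},S_{\rm tot})=(1,1,2)$ and $c_j\ge d_j$ for all $j$. Then $g_i>c_i-f$ for all $i$.*

*Proof.* The totals give $\sum s_j=e+f$ and $f-e=\sum(c_j-d_j)\ge0$. Take the variation in $V_1$ for which $z$ is the $i$th unit vector. For some $\tau$, we have $\delta\log s_j=\tau$ for $j<i$ and $\delta\log s_j=\tau+1$ for $j\ge i$. Linearising the conservation laws gives

$$
\delta\log e=-(1-e)\tau-\sum_{j>i}c_j,\qquad
\delta\log f=-(1-f)\tau-\sum_{j\ge i}d_j,
$$

$$
(e+f)\tau+\sum_{j\ge i}s_j=e\,\delta\log e+f\,\delta\log f .
$$

If $\tau\ge0$, the left side of the last equation is positive and the right side is negative. So $\tau<0$, and

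$$
g_i=(e-f)\tau+c_i-\sum_{j\ge i}(c_j-d_j)\ \ge\ c_i-(f-e)\ >\ c_i-f.\qquad∎
$$

### 2.2 The upper bound

We use a standard degree argument; compare [CFMW]. By [WS], there are at most $2n-1$ steady states.

Let $\xi^\circ$ be an interior point of the class. The homotopy $(1-t)X(\xi)+t(\xi^\circ-\xi)$ has no boundary zero. For $t=0$ this was shown above. For $t>0$, the component of any absent species is strictly positive. Hence

$$
\sum_{X(\xi)=0}\operatorname{ind}(-X,\xi)=1.\tag{3}
$$

By Lemma 3, the implicit function theorem reduces each steady state to an isolated zero of a scalar function. Each index therefore lies in $\{-1,0,1\}$. If $p$ steady states have index $1$, then $p-1$ have index $-1$, so $p\le n$. An asymptotically stable steady state has index $1$ [KZ, Theorem 52.1]. Thus there are at most $n$ of them.

### 2.3 A steady state of multiplicity $2n-1$

From now on the totals are $(1,1,2)$. Take positive numbers $\rho,\omega_1,\dots,\omega_n$ and polynomials

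$$
P(v)=\sum_{i=0}^np_iv^i,\qquad \alpha(v)=\sum_{i=0}^{n-1}\alpha_iv^i,\qquad\beta(v)=\sum_{i=0}^{n-1}\beta_iv^i,\qquad Q=\alpha-\beta,
$$

all four with positive coefficients. Choose rate constants satisfying

$$
A_i=\frac{\alpha_{i-1}}{\rho\,p_{i-1}},\qquad B_i=\frac{\beta_{i-1}}{p_i},\qquad k_i=\frac{\omega_i}{\alpha_{i-1}},\qquad l_i=\frac{\omega_i}{\beta_{i-1}}.\tag{4}
$$

As in [WS], we eliminate variables using the enzyme ratio. Put $v=e/(\rho f)$ and $\sigma=s_0/p_0$. The right sides of (1) vanish exactly when

$$
s_i=\sigma p_iv^i,\qquad c_i=\sigma f\alpha_{i-1}v^i,\qquad d_i=\sigma f\beta_{i-1}v^i.\tag{5}
$$

The conservation laws become

$$
fv(\rho+\sigma\alpha)=1,\qquad f(1+\sigma v\beta)=1,\qquad \sigma P=f(1+\rho v).
$$

The first two give $\sigma=(1-\rho v)/(vQ)$ and $f=Q/(\alpha-\rho v\beta)$. Both are positive exactly when $0<v<1/\rho$. The third then reads

$$
\Phi(v):=v(1+\rho v)Q^2-(1-\rho v)\,P\,(\alpha-\rho v\beta)=0.\tag{6}
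$$

So steady states correspond bijectively to roots of $\Phi$ in $(0,1/\rho)$, and they do not depend on the $\omega_i$. Each elimination solved an equation for a variable with respect to which its derivative is nonzero. Hence $DX$ is nonsingular exactly at the simple roots.

Define polynomials $U,Q_*$ of degree $n-1$ by

$$
(1+t)^{2n-1}=U(t^2)+t\,Q_*(t^2).
$$

Their coefficients are positive integers, and $U(1)=Q_*(1)=4^{n-1}$. Multiplying by the same identity at $-t$ gives

$$
vQ_*(v)^2-U(v)^2=(v-1)^{2n-1}.\tag{7}
$$

In particular, $U$ and $vQ_*$ are coprime.

Fix $\alpha=4^nU$. Set $P=\bar P+\rho v^n$ and $\beta=\alpha-Q$, where $\bar P,Q$ have degree at most $n-1$ and are close to $4^{-n}U$ and $Q_*$ respectively. For $\rho>0$, all the required coefficients are positive.

Let $\mathcal T_\rho(\bar P,Q)$ be the Taylor polynomial of order $2n-1$ of $\Phi$ at $v=1$. It depends polynomially on $(\rho,\bar P,Q)$. By (7),

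$$
\mathcal T_0(4^{-n}U,Q_*)=(v-1)^{2n-1}.
$$

The derivative of $\mathcal T_0$ at this point is

$$
(\delta\bar P,\delta Q)\longmapsto 2vQ_*\,\delta Q-4^nU\,\delta\bar P .
$$

If this expression vanishes, then $vQ_*$, which has degree $n$, divides $\delta\bar P$. So $\delta\bar P=\delta Q=0$. Both spaces have dimension $2n$, so the derivative is an isomorphism. This is the transversality condition that lets the degenerate root persist.

By the implicit function theorem, for small $\rho>0$ there is $(\bar P_\rho,Q_\rho)$ at which $\mathcal T_\rho$ equals $(v-1)^{2n-1}$ and is a local diffeomorphism. Moreover $Q_\rho\to Q_*$ as $\rho\to0$.

Let $\xi^*$ be the steady state with $v=1$. It satisfies $c_i>d_i$, and by (5),

$$
\frac{c_i}{f}=\frac{(1-\rho)\alpha_{i-1}}{Q_\rho(1)}\ge\frac{(1-\rho)4^n}{Q_\rho(1)}>1
$$

when $\rho$ is small. Fix such a $\rho$. Lemma 4 gives $g_i>0$ for all $i$. Since $v=1$ is a multiple root, Lemma 3 gives $\sum g_i=1$.

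Now choose the $\omega_i$ so that $k_ic_i=g_i$ at $\xi^*$. Then

$$
R=-(\operatorname{diag}g-gg^T)\,G .
$$

The quadratic form of $\operatorname{diag}g-gg^T$ is the variance with respect to the probability vector $g$. It is positive semidefinite with kernel $\mathbb R\mathbf 1$. Conjugating by $G^{1/2}$ shows that *$R$ has a simple zero eigenvalue and $n-1$ negative eigenvalues at $\xi^*$.*

### 2.4 Unfolding and lifting

Keep $\rho$ and the $\omega_i$ fixed. For small $\eta>0$, choose $(\bar P,Q)$ near $(\bar P_\rho,Q_\rho)$ with

$$
\mathcal T_\rho(\bar P,Q)=\prod_{j=-(n-1)}^{n-1}(v-1-j\eta).
$$

Then $\eta^{1-2n}\Phi(1+\eta t)=\prod_j(t-j)+O(\eta)$, coefficientwise. So $\Phi$ has $2n-1$ simple real roots near $1$.

These give $2n-1$ nondegenerate steady states, which tend to $\xi^*$ as $\eta\to0$. By [WS] there are no others. For small $\eta$, the matrix $R$ at each of them has $n-1$ eigenvalues with negative real part and one further eigenvalue that is real and nonzero. Fix such an $\eta$.

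Finally, realise (4) by

$$
a_i=A_i/\varepsilon,\qquad a_i'=1/\varepsilon-k_i,\qquad b_i=B_i/\varepsilon,\qquad b_i'=1/\varepsilon-l_i .
$$

These constants are positive for small $\varepsilon>0$. The steady states and the matrices $R$ do not depend on $\varepsilon$, while $H=H_1/\varepsilon$ with $H_1$ fixed. As $\varepsilon\to0$, the characteristic polynomial $\chi_\varepsilon$ of $DX$ satisfies

$$
\varepsilon^{2n}\chi_\varepsilon(\lambda)\to\det(-H_1)\det(\lambda-R),\qquad
\varepsilon^{3n}\chi_\varepsilon(\lambda/\varepsilon)\to\lambda^n\det(\lambda-H_1).
$$

So $n$ eigenvalues converge to those of $R$, and the other $2n$ have negative real part for small $\varepsilon$. Each steady state is therefore a hyperbolic sink, of index $1$, or a hyperbolic saddle with one unstable direction, of index $-1$. By (3), there are $n$ sinks and $n-1$ saddles.

Hyperbolic steady states persist under small changes of all parameters, and [WS] excludes additional ones. This proves Theorem 1. ∎

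## 3. Proof of Theorem 2

### 3.1 Generic triple zeros and their inheritance

Let $X(\xi,\kappa)$ be a sufficiently smooth family of vector fields in dimension at least three. Write $\chi(\lambda)=\det(\lambda-D_\xi X)=\sum\chi_j\lambda^j$. Call a point $(\xi,\kappa)$ a *generic triple zero* if the following hold there.

- **(T1)** $X=0$, zero is an eigenvalue of algebraic multiplicity three, and all other eigenvalues have negative real part.
- **(T2)** $D_\xi(X,\chi_0)$ is injective.
- **(T3)** $D_{(\xi,\kappa)}(X,\chi_0,\chi_1,\chi_2)$ is surjective.

For a network, we require a positive equilibrium in a fixed class, with $\kappa$ the rate constants.

Condition (T2) forces a one-dimensional kernel, and hence a single nilpotent Jordan block. Near such a matrix, the equations $\chi_0=\chi_1=\chi_2=0$ are independent, as one sees by perturbing the block to a companion matrix.

A change of phase coordinates, possibly depending on $\kappa$, alters each $\chi_j$ only by a combination of the components of $X$. So (T1)–(T3) are independent of coordinates. Thus (T1) and (T2) define a codimension-three local bifurcation in the sense of [BBH], and (T2) and (T3) give their transversality condition.

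**Lemma 5.** *Suppose an equilibrium lies on a locally invariant manifold that depends smoothly on $\kappa$, and that its transverse eigenvalues have negative real part. Then it is a generic triple zero of the full family if and only if it is one of the restricted family.*

*Proof.* Choose coordinates $(\xi_1,\xi_2)$ in which the manifold is $\xi_2=0$. At the point, $dX_2=B\,d\xi_2$, where $B=D_{\xi_2}X_2$ is invertible. So (T2) and (T3) can be tested on $\xi_2=0$, with $X_2$ omitted.

On $\xi_2=0$, the polynomial $\chi$ is the restricted characteristic polynomial times $\det(\lambda-B)$. The two triples of lowest coefficients are therefore related by an invertible triangular matrix. The claim follows. ∎

By Lemma 5, the results of [BBH] take the following form for this bifurcation.

**(I1)** [BBH, Lemma 2.6]. Consider a smooth system $\dot\xi=X(\xi,u,\kappa,\varepsilon)$, $\varepsilon\dot u=q(\xi,u,\kappa,\varepsilon)$. Suppose that the reduced system on $\{q=0,\ \varepsilon=0\}$ has a generic triple zero, and that all eigenvalues of $D_uq$ there have negative real part. Then, for each small $\varepsilon>0$, the full system has a nearby generic triple zero.

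**(I2)** [BBH, Theorem 3.2]. If a mass action network has a generic triple zero, so does any network obtained from it by the following operations. We keep the labels of [BBH] and list only the cases we need.

- **E1:** add a reaction on existing species without changing the rank.
- **E3:** add a new species to some reactions without changing the rank.
- **E5:** add a reversible reaction $Z\rightleftharpoons Z'$, where $Z'$ is a new species.
- **E6:** split a reaction into two steps through a new intermediate species.

### 3.2 What a generic triple zero produces

**Proposition 6.** *A smooth family with a generic triple zero has, arbitrarily near that point, a nondegenerate supercritical Hopf bifurcation whose other eigenvalues have negative real part, linearly stable periodic orbits, and horseshoes.*

*Proof.* We use the standard rescaling of this singularity; compare [IR, BIR]. By Lemma 5, we may restrict to a three-dimensional parameter-dependent centre manifold, of arbitrarily high finite smoothness.

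The linear part is a single Jordan block. So there is a function $\eta$, vanishing at the point, such that $(\eta,\dot\eta,\ddot\eta)$ are local coordinates. The system becomes

$$
\dddot\eta=\Theta(\eta,\dot\eta,\ddot\eta,\kappa),\qquad(\chi_0,\chi_1,\chi_2)=-(\Theta_\eta,\Theta_{\dot\eta},\Theta_{\ddot\eta}).
$$

Condition (T2) says that $\Theta_{\eta\eta}\ne0$. After a $\kappa$-dependent translation and scaling of $\eta$, we have $\Theta_\eta(0,\kappa)=0$ and $\Theta_{\eta\eta}(0,\kappa)=2$. By (T3), we may then take $\mu=(\Theta,\Theta_{\dot\eta},\Theta_{\ddot\eta})(0,\kappa)$ as parameters. Thus

$$
\dddot\eta=\mu_1+\mu_2\dot\eta+\mu_3\ddot\eta+\eta^2+O\big(|\eta|^3+(|\dot\eta|+|\ddot\eta|)(|\eta|+|\dot\eta|+|\ddot\eta|)\big).
$$

Put $\eta(t)=\delta^3Y(\delta t)$ and $\mu=(\delta^6\nu_1,\delta^2\nu_2,\delta\nu_3)$. As $\delta\to0$, the rescaled family converges in $C^5$ on compact sets to

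$$
Y'''=\nu_1+\nu_2Y'+\nu_3Y''+Y^2.\tag{8}
$$

*Hopf bifurcation.* Take $\nu=(-\gamma^2/4,-1,-1)$ and $Y=Z-\gamma/2$. Then

$$
Z'''+Z''+Z'+\gamma Z=Z^2 .
$$

At $\gamma=1$, the characteristic polynomial is $p(\lambda)=(\lambda^2+1)(\lambda+1)$. The root $i$ crosses the imaginary axis with velocity $-1/p'(i)=(1+i)/4$.

Substitute $Z=Ae^{it}+\bar Ae^{-it}+\cdots$. The second-order terms are $2|A|^2/p(0)$, together with $A^2e^{2it}/p(2i)$ and its conjugate. The coefficient of $|A|^2A$ in the Hopf normal form is therefore

$$
\frac1{p'(i)}\left(\frac4{p(0)}+\frac2{p(2i)}\right)=-\frac{27+31i}{30}.
$$

Its real part is negative, so the bifurcation is nondegenerate and supercritical.

*Horseshoe.* Take $\nu=(-\gamma^2/2,-1,0)$ and $Y=-Z/2$. Then (8) is the Michelson equation

$$
Z'''+Z'+\tfrac12Z^2=\gamma^2 .
$$

Wilczak [W] proved, using interval arithmetic, that for countably many $\gamma>0$ it has homoclinic orbits to its equilibria $Z=\pm\sqrt2\gamma$. Their characteristic polynomials are $\lambda^3+\lambda\pm\sqrt2\gamma$. Each has a real root $r\neq0$ and a nonreal pair with real part $-r/2$.

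Shilnikov's theorem [S, T] gives horseshoes near a homoclinic orbit to a saddle-focus whenever the real eigenvalue is larger in modulus than the real part of the complex pair. It applies here.

Nondegenerate Hopf bifurcations and horseshoes persist under $C^5$-small perturbations. So both occur on the centre manifold for small $\delta>0$. The tangential rates are $O(\delta)$, while the normal contraction rate is bounded away from zero. Hence the bifurcating periodic orbits are linearly stable, and the horseshoes are hyperbolic, in the full space. ∎

It remains to find generic triple zeros in $\mathcal N_n$ and $\mathcal H$.

### 3.3 Two three-dimensional systems

Both systems have variables $\xi=(x,w,z)$ and positive parameters $\kappa_1,\dots,\kappa_6$. They share the equation

$$
\dot x=\frac{\kappa_2\varphi^2y-\kappa_1x}{1+\varphi},\qquad\varphi=\frac1{1+\kappa_6y}.\tag{9}
$$

System I is completed by

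$$
\dot w=\kappa_3y-\kappa_4w,\qquad\dot z=\kappa_4w-\kappa_5\varphi z,\qquad y=152-x-w-z.\tag{I}
$$

System II is completed by

$$
\dot w=\kappa_3y(25-w-z)-\kappa_4w,\qquad\dot z=\kappa_4w-\kappa_5z,\qquad y=42-x-w.\tag{II}
$$

**Proposition 7.** *Each system has a generic triple zero with $\varphi=1/3$. In System I it is at $(x,y,w,z)=(121,3,14,14)$. In System II it is at $(x,y,w,z)=(27,5,10,5)$.*

*Proof.* We construct a family of equilibria depending on three numbers $(a,h,m)$ near a base point.

| | System I | System II |
|---|---|---|
| base point $(a,h,m)$ | $(\frac{11}{14},\frac{1331}{126},\frac{14}3)$ | $(\frac{15}2,\frac{27}2,2)$ |
| $y$ | $152/(1+2m+3h/a)$ | $10/m$ |
| $(x,w,z)$ | $(3hy/a,\ my,\ my)$ | $(32-y,\ 10,\ 5)$ |
| $\varphi$ | $1/3$ | $\frac12\big(1-\frac{hy}{ax}\big)$ |
| $(\kappa_3,\kappa_4,\kappa_5)$ | $(m,1,3)$ | $(1/y,1,2)$ |

In both cases put

$$
\kappa_1=a(1+\varphi),\qquad\kappa_2=\frac{\kappa_1x}{\varphi^2y},\qquad\kappa_6=\frac{1-\varphi}{\varphi y}.
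$$

Substitution shows that these are equilibria, and that $h=a(1-2\varphi)x/y$. The base points give the values in the statement.

*(T1).* Since $d\log\varphi/d\log y=\varphi-1$, linearising (9) gives $\delta\dot x=-a\,\delta x-h\,\delta y$. The other linearised equations are

$$
\begin{aligned}
\text{I:}\quad&\delta\dot w=m\,\delta y-\delta w,&&\delta\dot z=\tfrac23m\,\delta y+\delta w-\delta z,&&\delta y=-\delta x-\delta w-\delta z;\\
\text{II:}\quad&\delta\dot w=m\,\delta y-2\delta w-\delta z,&&\delta\dot z=\delta w-2\delta z,&&\delta y=-\delta x-\delta w.
\end{aligned}
$$

In both cases the characteristic polynomial is

$$
\chi(\lambda)=(\lambda+a-h)N(\lambda)+m(\lambda+a)L(\lambda),\tag{10}
$$

where

$$
\text{I:}\ \ N=(\lambda+1)^2,\ \ L=\tfrac13(5\lambda+8);\qquad\quad
\text{II:}\ \ N=\lambda^2+4\lambda+5,\ \ L=\lambda+2 .
$$

At the base points, (10) becomes

$$
(\lambda-\tfrac{88}9)(\lambda+1)^2+\tfrac19(14\lambda+11)(5\lambda+8)=\lambda^3,
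$$

$$
(\lambda-6)(\lambda^2+4\lambda+5)+(2\lambda+15)(\lambda+2)=\lambda^3 .
$$

*(T3).* The derivatives of $X$ in $\kappa_1,\kappa_3,\kappa_5$ are nonzero multiples of the three coordinate vectors. So $D_{(\xi,\kappa)}X$ is surjective. Along our family $X=0$, while

$$
\partial_h\chi=-N,\qquad\partial_a\chi=N+mL,\qquad\partial_m\chi=(\lambda+a)L .
$$

Since $L$ does not divide $N$, these three polynomials span all polynomials of degree at most two. This proves (T3).

*(T2).* Fix $\kappa$ at the base point. Write $y=\text{const}-\ell\cdot\xi$, where $\ell=(1,1,1)$ in System I and $\ell=(1,1,0)$ in System II. If $y$ is treated as a constant, each system is affine in $\xi$ with an invertible matrix $\Lambda(y)$. Hence

$$
X=\Lambda(y)\,\Xi,\qquad \Xi=\xi-\Gamma(y),
$$

where the first component of $\Gamma$ is $\Gamma_x=\kappa_2y/\big(\kappa_1(1+\kappa_6y)^2\big)$. The other components are

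$$
\text{I:}\ \ \Gamma_w=\frac{\kappa_3y}{\kappa_4},\ \ \Gamma_z=\frac{\kappa_3y(1+\kappa_6y)}{\kappa_5};\qquad
\text{II:}\ \ \Gamma_w=\frac{25\kappa_3y}{\kappa_4+\kappa_3(1+\kappa_4/\kappa_5)y},\ \ \Gamma_z=\frac{\kappa_4}{\kappa_5}\Gamma_w .
$$

Put $\Sigma(y)=y+\ell\cdot\Gamma(y)$. Then $D\Xi=I+\Gamma'\ell^T$ has determinant $\Sigma'(y)$, which vanishes at the base point by (T1). The kernel there is spanned by $\Gamma'$, and $dy(\Gamma')=1$.

The matrix $DX-\Lambda D\Xi$ is linear in $\Xi$, so it vanishes to second order along the kernel direction. The derivative of $\det DX$ along $\Gamma'$ is therefore $\det\Lambda\cdot\Sigma''(y)$.

Now $\Gamma_x''$ is a multiple of $\kappa_6y-2$, which is zero because $\varphi=1/3$. Hence $\Sigma''=2\kappa_3\kappa_6/\kappa_5>0$ in System I, and $\Sigma''=\Gamma_w''<0$ in System II. This proves (T2). ∎

### 3.4 Lifting to mass action networks

Let $\varepsilon>0$. We define two networks. Both contain the reactions

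$$
S_0\xrightarrow{\kappa_1}S_1\xrightarrow{1/\varepsilon}S_2,\qquad
F+S_2\xrightarrow{\kappa_2/\varepsilon}D_2\xrightarrow{\kappa_2/(\kappa_6\varepsilon)}F+S_1\xrightarrow{1/\varepsilon^2}F+S_0 .
$$

Take $F_{\rm tot}=\varepsilon$, and write

$$
s_0=x,\qquad s_2=y,\qquad f=\varepsilon\varphi,\qquad d_2=\varepsilon(1-\varphi),\qquad s_1=\varepsilon u_1 .
$$

In both networks,

$$
\begin{aligned}
\dot x&=\varphi u_1-\kappa_1x,\\
\varepsilon\dot\varphi&=\tfrac{\kappa_2}{\kappa_6}(1-\varphi)-\kappa_2\varphi y,\\
\varepsilon\dot u_1&=\kappa_1x+\tfrac{\kappa_2}{\kappa_6}(1-\varphi)-(1+\varphi)u_1 .
\end{aligned}\tag{11}
$$

At $\varepsilon=0$, the last two equations give $\varphi=1/(1+\kappa_6y)$ and $u_1=(\kappa_1x+\kappa_2\varphi y)/(1+\varphi)$. The first then becomes (9). The Jacobian of the two fast equations in $(\varphi,u_1)$ is triangular with negative diagonal.

**The cycle $\mathcal N_n$, $n\ge3$.** Add the reactions

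$$
S_2\xrightarrow{\kappa_3}C_3\xrightarrow{\kappa_4}S_3,\qquad F+S_3\xrightarrow{\kappa_5/\varepsilon}F+S_2 .
$$

For $4\le i\le n$, also add $F+S_i\to F+S_{i-1}$ with constant $1/\varepsilon^2$, and $S_{i-1}\to S_i$ with constant $1$ if $i=4$ and $1/\varepsilon$ if $i>4$. The only conserved totals are $F_{\rm tot}$ and $S_{\rm tot}$. Take $S_{\rm tot}=152$.

Write $c_3=w$, $s_3=z$, and $s_i=\varepsilon u_i$ for $i\ge4$. Put $u_3=z$, $r_i=u_{i-1}-\varphi u_i$ for $4\le i\le n$, and $r_{n+1}=0$. The equations on the class are (11) and

$$
\dot w=\kappa_3y-\kappa_4w,\qquad\dot z=\kappa_4w-\kappa_5\varphi z-r_4,\qquad\varepsilon\dot u_i=r_i-r_{i+1}\quad(4\le i\le n),
$$

where

$$
y=152-x-w-z-\varepsilon\Big(1-\varphi+u_1+\sum_{i\ge4}u_i\Big).
$$

At $\varepsilon=0$, all the $r_i$ vanish. So $u_i=z\varphi^{3-i}>0$, and the reduced system is System I.

The fast Jacobian at $\varepsilon=0$ is block triangular. For $n\ge4$, its block in $u_4,\dots,u_n$ is irreducible, with nonnegative off-diagonal entries. Its first column sums to $-\varphi$ and its other columns sum to zero. By Perron–Frobenius, its eigenvalues have negative real part.

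By Proposition 7 and (I1), this network has a positive generic triple zero for small fixed $\varepsilon>0$. Its rate constants are smooth functions of $\kappa$, so (T3) also holds with the rate constants as parameters.

Now apply (I2):

1. Add $E$ to both sides of each reaction $S_{i-1}\to S_i$, and replace $S_2\to C_3\to S_3$ by $E+S_2\to C_3\to E+S_3$. Since $e+c_3$ is conserved, the rank is unchanged (E3).
2. Insert the intermediates $C_i$ for $i\ne3$ and $D_i$ for $i\ne2$ (E6).
3. Add the reverse of each binding reaction (E1).

The result is exactly $\mathcal N_n$, which therefore has a generic triple zero.

**The cascade $\mathcal H$.** To the common reactions add instead

$$
S_2+M_0\xrightarrow{\kappa_3}W\xrightarrow{\kappa_4}S_2+M_1\xrightarrow{1}S_2+M_2,\qquad M_2\xrightarrow{1/\varepsilon}M_1\xrightarrow{\kappa_5}M_0 .
$$

Besides $F_{\rm tot}$, there are two conserved totals. Fix them as

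$$
s_0+s_1+s_2+d_2+w=42,\qquad m_0+m_1+m_2+w=25 .
$$

Write $m_1=z$ and $m_2=\varepsilon u$. The equations on the class are (11) and

$$
\dot w=\kappa_3y(25-w-z-\varepsilon u)-\kappa_4w,\qquad
\dot z=\kappa_4w-\kappa_5z-(yz-u),\qquad
\varepsilon\dot u=yz-u,
$$

where $y=42-x-w-\varepsilon(1-\varphi+u_1)$.

At $\varepsilon=0$, we have $u=yz>0$, and the reduced system is System II. The fast Jacobian is triangular with negative diagonal. As before, Proposition 7 and (I1) give a positive generic triple zero.

Now apply (I2):

1. Add $K_1$ to both sides of $S_0\to S_1$ and $S_1\to S_2$. Add $F''$ to both sides of $M_2\to M_1$ and $M_1\to M_0$ (E3).
2. Add $K_0\rightleftharpoons K_1$ (E5).
3. Add $E$ to both sides of $K_0\to K_1$, and $F'$ to both sides of $K_1\to K_0$ (E3).
4. Insert an intermediate in each of the eight enzymatic steps that lacks one (E6).
5. Add the reverse of each of the ten binding reactions (E1).

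The result is exactly $\mathcal H$, which therefore has a generic triple zero.

Proposition 6 now applies to $\mathcal N_n$ for $n\ge3$ and to $\mathcal H$. The resulting invariant sets lie near a positive equilibrium, so they are in the positive orthant. Linearly stable periodic orbits and horseshoes persist under small changes of all rate constants and totals. This proves Theorem 2. ∎
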